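\documentclass[12pt]{article}
\usepackage[margin=85pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\di}{\mathsf d}
\newcommand{\sn}{\mathfrak s}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cheng's comparison for higher eigenvalues\\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Cheng's comparison from the first Dirichlet eigenvalue of a ball in an $\RCD(K,N)$ space to all its eigenvalues. The bounds are optimal for every index when $N=3$, and when $K=0$ and $N\le 3$. For $N>3$ and $K=0$ they are optimal up to a shift of $1/2$ in the index, as the index tends to infinity. For the first eigenvalue we remove the non-branching hypothesis: Bishop--Gromov monotonicity at the centre is enough. It follows that Kr\"oger's sharp diameter bounds for convex domains hold on all $\RCD(0,N)$ spaces with $N\le3$, and that $\lambda_k\le\pi^2(k+N/2)^2/\mathrm{diam}^2$ for $N>3$. These estimates appear to be new for closed Riemannian manifolds as well. They also improve the known bounds on spin-2 Kaluza--Klein masses.
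\end{abstract}

\tableofcontents

\section{Introduction}

A lower bound on Ricci curvature limits how large the eigenvalues of a domain can be. The basic result is Cheng's theorem \cite{Cheng}: on an $N$-manifold with $\mathrm{Ric}\ge K$, the first Dirichlet eigenvalue of a ball of radius $r_0$ is at most the corresponding eigenvalue $\lambda_{K,N,r_0}$ in the space form. Using localization, De Luca, De Ponti, Mondino and Tomasiello \cite{DDMT} proved that
\begin{equation}\label{eq:cheng}
\lambda_1^D(B(x_0,r_0))\le\lambda_{K,N,r_0}
\end{equation}
on every essentially non-branching $\CD^*(K,N)$ space.

The constant in \eqref{eq:cheng} is sharp, but the bounds that it yields for higher eigenvalues are not. In \cite{Cheng,DDMT} one packs $k+1$ balls along a geodesic realizing the diameter $D$. For $K=0$ this gives $\sqrt{\lambda_k^N}\le 2k\,j_{\nu,1}/D$ for the $k$-th Neumann eigenvalue. Throughout,
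\[
\nu:=\tfrac N2-1,\qquad K^-:=\max\{-K,0\},
\]
and $j_{\nu,m}$ is the $m$-th positive zero of the Bessel function $J_\nu$. On convex Euclidean domains, Kr\"oger \cite{Kroger} showed that the true growth is $k\pi/D$ in every dimension, and he found the optimal constants. His proof uses the Brunn--Minkowski concavity of parallel sections, which is not available on a curved space. Our main result is a comparison theorem for all Dirichlet eigenvalues of a ball, with the correct growth.

\begin{theorem}\label{th:main}
Let $(X,\di,\mm)$ be an $\RCD(K,N)$ space, $K\in\R$, $N\in(1,\infty)$. Let $B=B(x_0,r_0)$ be a ball with $B\ne X$, and let $k\ge1$.
\begin{enumerate}
\item[(i)] If $N\le3$, then $\displaystyle\lambda_k^D(B)\le\frac{k^2\pi^2}{r_0^2}-\frac K2$.
\item[(ii)] If $N\le 3$ and $K=0$, then $\displaystyle\lambda_k^D(B)\le\frac{\big(j_{\nu,1}+(k-1)\pi\big)^2}{r_0^2}$.
\item[(iii)] If $N>3$, then $\displaystyle\lambda_k^D(B)\le\frac{\pi^2}{r_0^2}\Big(k-1+\frac N2\Big)^2+\frac{N-1}{2}K^-$.
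\end{enumerate}
The bound in (i) is attained for $N=3$ and all $K,k$. The bound in (ii) is attained for all $N\in(1,3]$ and all $k$. In (iii) with $K=0$, the number $N/2$ cannot be replaced by any number smaller than $(N-1)/2$.
\end{theorem}

For $k=1$, the optimal cases of (i) and (ii) are exactly \eqref{eq:cheng}. We also show that \eqref{eq:cheng} itself needs neither a non-branching assumption nor a curvature-dimension condition. The model measure $\mm_{K,N}$ and the radius $D_{K,N}$ are recalled in Section~\ref{sec:1d}.

\begin{theorem}\label{th:BG}
Let $(X,\di,\mm)$ be a proper metric measure space, $K\in\R$, $N\in(1,\infty)$, $x_0\in X$ and $r_0\in(0,D_{K,N})$. If $r\mapsto\mm(B(x_0,r))/\mm_{K,N}([0,r])$ is non-increasing on $(0,r_0]$, then \eqref{eq:cheng} holds.
\end{theorem}

The hypothesis holds in every $\CD(K,N)$ or $\MCP(K,N)$ space, branching or not \cite{Sturm,Ohta}. Essentially non-branching $\CD^*(K,N)$ spaces satisfy $\MCP(K,N)$ \cite{CM17}, so Theorem~\ref{th:BG} contains \cite[Thm.~1.1]{DDMT}.

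The proof of Theorem~\ref{th:main} replaces balls by bands. For $N\le3$ we solve $\Delta G=h|\nabla G|$ on a band, for a suitable $h$, and use $|\nabla G|^{1/2}$ as a test function. For $N>3$ we solve an obstacle problem between two distance functions and show that the flux of the solution through its level sets satisfies a weak form of Brunn--Minkowski concavity.

Section~\ref{sec:cons} gives the consequences for compact spaces. For instance, a closed manifold of dimension $N$ and diameter $D$ with $\mathrm{Ric}\ge0$ satisfies
\[
D\sqrt{\lambda_k}\le
\begin{cases}
2j_{0,1}+(k-1)\pi,&N=2,\\
(k+1)\pi,&N=3,\\
(k+N/2)\pi,&N\ge4.
\end{cases}
\]
The first two values are Kr\"oger's optimal constants. For $N>3$ we do not reach the exact constants, and Remark~\ref{rem:open} describes what remains open. Section~\ref{sec:phys} applies the bounds to Kaluza--Klein masses.

We close with related work. Krist\'aly \cite{Kristaly} obtained \eqref{eq:cheng} from volume monotonicity when $K<0$, under an additional density hypothesis. Caputo, Nobili and Rossi \cite{CNR} treated the first eigenvalue of the $p$-Laplacian under integral curvature bounds, on essentially non-branching spaces. Kr\"oger's inequalities were extended and made quantitative in \cite{HM,BGH}, still for Euclidean domains. For Cheng-type bounds on manifolds with boundary, see \cite{HKP}.

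Several tools are borrowed. Solutions of $\Delta G=h|\nabla G|$ are the spacetime harmonic functions that Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ} used for width estimates under Ricci bounds. The use of powers of $|\nabla G|$ with a refined Kato inequality is classical, see \cite{LW}. Spectral diameter and width estimates on smooth manifolds were obtained with warped $\mu$-bubbles in \cite{AX,CS}; on a smooth three-manifold, Proposition~\ref{prop:band} is close to the computation in \cite{AX}. The Laplacian bound for the obstacle problem is the Lewy--Stampacchia inequality, studied on metric measure spaces in \cite{GM}.

\section{Preliminaries}

\subsection{Metric measure spaces}

A metric measure space $(X,\di,\mm)$ is complete and separable, and $\mm$ has full support and is finite on bounded sets. Integrals over subsets of $X$ are taken with respect to $\mm$. We write $|\nabla f|$ for the minimal weak upper gradient. It is local, so it vanishes a.e.\ on each level set of $f$. For $\Omega$ open, $W_0^{1,2}(\Omega)$ is the closure of $\Lip_c(\Omega)$ in $W^{1,2}(X)$. With $\mathcal R(f)=\int|\nabla f|^2/\int f^2$, we set
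\[
\lambda_k^D(\Omega)=\inf_{\substack{V\subset W_0^{1,2}(\Omega)\\ \dim V=k}}\ \sup_{V\setminus\{0\}}\mathcal R,
\qquad
\lambda_k^N=\inf_{\substack{V\subset W^{1,2}(X)\\ \dim V=k+1}}\ \sup_{V\setminus\{0\}}\mathcal R .
\]
If $\Omega_1,\dots,\Omega_k$ are disjoint open subsets of $\Omega$, then
\begin{equation}\label{eq:disjoint}
\lambda_k^D(\Omega)\le\max_i\lambda_1^D(\Omega_i).
\end{equation}
If $X$ is proper and $\Omega$ is bounded, every Lipschitz function vanishing outside $\Omega$ lies in $W_0^{1,2}(\Omega)$.

\subsection{Curvature dimension condition and Laplacian}

We refer to \cite[Sec.~2.2]{DDMT} for the definition of $\RCD(K,N)$ spaces. The condition weakens when $K$ decreases or $N$ increases. Put $n:=N-1$. We use the following known facts about such a space. Inequalities for $\Delta$ are meant in the sense of distributions.

\begin{enumerate}
\item[(F1)] $X$ is proper and geodesic, locally doubling, and supports a local Poincar\'e inequality. Hence a function with zero gradient is constant, and $W_0^{1,2}(\Omega)$ embeds compactly in $L^2$ for bounded $\Omega$. For Lipschitz $f$, $|\nabla f|$ equals the slope of $f$ a.e.\ \cite{Cheeger}.

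\item[(F2)] Let $K<0$ and $c(s):=\sqrt{|K|/n}\,\coth\big(\sqrt{|K|/n}\,s\big)$. If $\di_E$ is the distance from a non-empty closed set $E$, then
\[
\Delta(\di_E^2/2)\le1+n\,\di_E\,c(\di_E)\ \text{ on }X,\qquad \Delta\di_E\le n\,c(\di_E)\ \text{ on }X\setminus E.
\]
For a point this is proved in \cite{Gigli15}. The general case follows by taking the infimum over the points of $E$; see also \cite{CM20}.

\item[(F3)] A Sobolev function with bounded Laplacian is locally Lipschitz \cite{Jiang}.

\item[(F4)] Every $f\in D(\Delta)$ has a Hessian, and $\int|\Hess f|^2\le\int\big((\Delta f)^2-K|\nabla f|^2\big)$ \cite{Gigli18}. Moreover $|\nabla f|\in W^{1,2}$ and $|\nabla f|\,\nabla|\nabla f|=\Hess f(\nabla f)$ \cite{Gigli18,DGP}. The class of test functions (bounded Lipschitz $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$) is dense in $D(\Delta)$ for the graph norm. There are Lipschitz cut-off functions with bounded Laplacian \cite{MN}.

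\item[(F5)] Let $d\le N$ be the dimension of the tangent module. For a test function $f$, Han's inequality \cite{Han} reads
\[
\tfrac12\Delta|\nabla f|^2-\nabla f\cdot\nabla\Delta f\ge K|\nabla f|^2+|\Hess f|^2+\frac{(\Delta f-\tr\Hess f)^2}{N-d}.
\]
If $d=N$, then $\Delta f=\tr\Hess f$ and the last term is omitted.
\end{enumerate}

We need a weighted form of (F5). If $\rho=|\nabla f|$, we write $\rho_e$ for the component of $\nabla\rho$ along $e=\nabla f/\rho$, and $\nabla^\perp\rho=\nabla\rho-\rho_e\,e$.

\begin{lemma}\label{lem:bochner}
Let $O\subset X$ be open, $f\in W^{1,2}_{\rm loc}(O)$ with $\Delta f\in L^2_{\rm loc}(O)$, and $\rho=|\nabla f|$. Let $0\le\chi\in\Lip_c(O)$. Let $0\le\eta\in C^1([0,\infty))$, with $\eta(s)$ and $(1+s)\eta'(s)$ bounded. Then $\rho\in W^{1,2}_{\rm loc}(O)$, and $\zeta=\chi\,\eta(\rho)$ satisfies
\begin{multline}\label{eq:bochner}
\int_{\{\rho>0\}}\zeta\Big[K\rho^2+|\nabla\rho|^2+|\nabla^\perp\rho|^2+\frac{(\Delta f-\rho_e)^2}{n}\Big]\\
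\le\int\Delta f\,\dv(\zeta\nabla f)-\int\rho\,\nabla\rho\cdot\nabla\zeta .
\end{multline}
\end{lemma}

\begin{proof}
After multiplying by a cut-off, we may assume $f\in D(\Delta)$. If $f$ is a test function, we integrate (F5) against $\zeta$. This gives \eqref{eq:bochner} with the bracket replaced by the right-hand side of (F5), integrated over $X$. In that inequality each integrand is a product of two of $\nabla f,\Hess f,\Delta f$, with a coefficient that is bounded and continuous in $\nabla f$. By (F4) it therefore extends to all $f\in D(\Delta)$.

On $\{\rho>0\}$ we have $\nabla\rho=\Hess f(e)$. Let $\tau$ be the trace of $\Hess f$ on $e^\perp$. Then
\[
|\Hess f|^2\ge\rho_e^2+2|\nabla^\perp\rho|^2+\frac{\tau^2}{d-1},\qquad
\frac{\tau^2}{d-1}+\frac{(\Delta f-\rho_e-\tau)^2}{N-d}\ge\frac{(\Delta f-\rho_e)^2}{N-1}.
\]
A fraction with zero denominator has zero numerator here, and is omitted. This proves \eqref{eq:bochner}.
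\end{proof}

\subsection{One dimensional metric measure spaces}\label{sec:1d}

Let $\sn_\kappa$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$, $\sn'(0)=1$. Set $h_{K,N}=\sn_{K/n}^{\,n}$ and $\mm_{K,N}=h_{K,N}(s)\dd s$ on $[0,D_{K,N})$. Here $D_{K,N}=\pi\sqrt{n/K}$ if $K>0$, and $D_{K,N}=\infty$ otherwise. The number $\lambda=\lambda_{K,N,r_0}$ is the first eigenvalue of $([0,r_0),\mm_{K,N})$ with Dirichlet condition at $r_0$. By \cite[Sec.~2.3]{DDMT}, its eigenfunction $\varphi$ is Lipschitz, positive and decreasing on $[0,r_0)$, and
\begin{equation}\label{eq:phi}
\varphi(r_0)=0,\qquad\varphi'(s)\,h_{K,N}(s)=-\lambda\int_0^s\varphi\,h_{K,N}.
\end{equation}
In particular $\lambda_{0,N,r_0}=j_{\nu,1}^2/r_0^2$.

A closed interval with measure $g^n\dd s$ is an $\RCD(K,N)$ space if $g$ is continuous, positive in the interior, and $g''+\frac Kng\le0$. By Sturm's theorem, an eigenfunction with $m$ interior zeros corresponds to the $(m+1)$-th eigenvalue. The following examples prove all our optimality statements. Those with $K=0$ come from \cite{Kroger,HM}.

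\begin{proposition}\label{prop:examples}
Let $k\ge1$. Each of the following holds on some one-dimensional $\RCD(K,N)$ space, where $D$ denotes the diameter and $B\neq X$ is a ball of radius $r_0$.
\begin{enumerate}
\item[(a)] For $N=3$ and any $r_0<D_{K,3}$: $\lambda_k^D(B)=k^2\pi^2/r_0^2-K/2$.
\item[(b)] For $N=3$ and any finite $D\le D_{K,3}$: $\lambda_k^N=(k+1)^2\pi^2/D^2-K/2$.
\item[(c)] For $K=0$: $r_0\sqrt{\lambda_k^D(B)}=j_{\nu,1}+(k-1)\pi$.
\item[(d)] For $K=0$: $D\sqrt{\lambda_k^N}=2j_{\nu,1}+(k-1)\pi$.
\item[(e)] For $K=0$ and $r_0=D$: $\lambda_{k+1}^D(B)\ge\lambda_k^N$, and $D\sqrt{\lambda_k^N}=\pi\big(k+\frac{N-1}2\big)+o(1)$ as $k\to\infty$ through odd values.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=3$ and $\sn=\sn_{K/2}$. For (a), take $g=\sn$, $B=[0,r_0)$ and the eigenfunction $\sin(k\pi s/r_0)/g$.

For (b), put $\ell=D/(k+1)$. Let $g$ be symmetric about $D/2$, equal to $\sn$ on $[0,\ell]$, and equal to $\sn(\ell)\,\sn'(s-D/2)/\sn'(D/2-\ell)$ on $[\ell,D-\ell]$. Since $\sn'(D/2)\ge0$, the corners of $g$ are concave. They lie at zeros of $\sin(\pi s/\ell)$, so $\sin(\pi s/\ell)/g$ is an eigenfunction. It has $k$ interior zeros and eigenvalue $\pi^2/\ell^2-K/2$.

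For (c) and (d), rescale so that the desired eigenvalue is $1$. Take $g=\min\{s,j_{\nu,1}\}$ with $B=[0,r_0)$, and $g=\min\{s,j_{\nu,1},D-s\}$, respectively. The eigenfunction is a multiple of $s^{-\nu}J_\nu(s)$, or of its reflection, on each conical part. It is a sine wave on the flat part.

For (e), take $g=\min\{s,D-s\}$ and $B=[0,D)$. The zeros of $J_\nu$ and $J_{\nu+1}$ interlace, so $D\sqrt{\lambda^N_{2m-1}}=2j_{\nu,m}$. Now use $j_{\nu,m}=(m+\frac\nu2-\frac14)\pi+o(1)$.
\end{proof}

\section{Proof of the eigenvalue comparison theorems}

\subsection{The first eigenvalue}

\begin{proof}[Proof of Theorem~\ref{th:BG}]
Write $h=h_{K,N}$, $V(s)=\int_0^sh$, $v(s)=\mm(B(x_0,s))$ and $F=\lambda\varphi^2-(\varphi')^2$. By \eqref{eq:phi}, $F'$ is bounded on $(0,r_0)$. Extend $\varphi$ by zero. The function $\varphi(\di(x_0,\cdot))$ lies in $W_0^{1,2}(B(x_0,r_0))$, and its gradient is bounded by $|\varphi'|(\di(x_0,\cdot))$. So it suffices to show that
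\begin{equation}\label{eq:goalBG}
\int_{B(x_0,r_0)}F(\di(x_0,\cdot))=F(r_0)v(r_0)-\int_0^{r_0}F'v\ \ge\ 0,
\end{equation}
where the equality is Fubini's theorem.

Let $\Psi=FV+\varphi\varphi'h$. Then $\Psi'=F'V$, $\Psi(0)=0$ and $\Psi(r_0)=F(r_0)V(r_0)$. Since $\varphi$ decreases, \eqref{eq:phi} gives $\varphi'h\le-\lambda\varphi V$. Hence $\Psi\le-(\varphi')^2V\le0$.

The ratio $g=v/V$ is non-increasing, so for $\tau>0$ the set $\{g>g(r_0)+\tau\}$ is an interval with endpoints $0$ and some $s_\tau\ge0$. Therefore
\[
\int_0^{r_0}F'v=\int_0^{r_0}g\,\Psi'=g(r_0)\Psi(r_0)+\int_0^\infty\Psi(s_\tau)\dd\tau\le F(r_0)v(r_0).
\]
This is \eqref{eq:goalBG}.
\end{proof}

\subsection{Higher eigenvalues for \texorpdfstring{$N\le3$}{N at most 3}}

The key step is a sharp estimate for bands.

\begin{proposition}\label{prop:band}
Let $(X,\di,\mm)$ be an $\RCD(K,3)$ space and let $u:X\to\R$ be $1$-Lipschitz. Suppose that $a<b$, that $\{u\le a\}$ and $\{u\ge b\}$ are non-empty, and that $\Omega=\{a<u<b\}$ is bounded. Then
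\[
\lambda_1^D(\Omega)\le\frac{\pi^2}{(b-a)^2}-\frac K2 .
\]
\end{proposition}

\begin{proof}
By shrinking $(a,b)$ slightly and translating $u$, we may assume that $\Omega=\{0<u<w\}$ and that $\{u<0\}$ and $\{u>w\}$ are non-empty. By (F1), $\|\nabla\cdot\|_{L^2}$ is then an equivalent norm on $W_0^{1,2}(\Omega)$. For small $\delta>0$ and $s\in[0,w]$, set
\[
\omega=\frac{\pi}{w+2\delta},\qquad S(s)=\sin(\omega(s+\delta)),\qquad h=\frac{2S'}{S}.
\]
Note that
\begin{equation}\label{eq:h}
|h'|-\tfrac12h^2=2\omega^2,\qquad h(w-s)=-h(s).
\end{equation}

\textbf{Step 1.} Let $\tilde u=\min\{u^+/w,1\}$. There is $G\in\tilde u+W_0^{1,2}(\Omega)$ with
\begin{equation}\label{eq:G}
\Delta G=h(u)|\nabla G|\ \text{ in }\Omega,\qquad0\le G\le1 .
\end{equation}

Let $G_0\in\tilde u+W_0^{1,2}(\Omega)$ be harmonic in $\Omega$. For $z\in W_0^{1,2}(\Omega)$, let $Tz\in W_0^{1,2}(\Omega)$ solve $\Delta Tz=h(u)|\nabla(G_0+z)|$. The map $T$ is continuous and compact by (F1). By Schaefer's fixed point theorem \cite[Thm.~11.3]{GT}, it suffices to bound the solutions $G\in\tilde u+W_0^{1,2}(\Omega)$ of $\Delta G=\theta h(u)|\nabla G|$, uniformly in $\theta\in[0,1]$.

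We first show $G\le1$, following \cite[Thm.~8.1]{GT}. Suppose $M:=\operatorname{ess\,sup}G>1$. For $1\le\ell<M$, test the equation with $z_\ell=(G-\ell)^+$. This gives
\[
\|\nabla z_\ell\|_{L^2}\le\|h\|_\infty\|z_\ell\|_{L^2(E_\ell)},\qquad E_\ell=\{G>\ell,\ |\nabla G|>0\}.
\]
By locality, $\mm(E_\ell)\to0$ as $\ell\uparrow M$. The functions $z_\ell/\|\nabla z_\ell\|_{L^2}$ form a precompact family in $L^2$, so their $L^2(E_\ell)$ norms tend to $0$. This is a contradiction. In the same way $G\ge0$.

Testing with $G-\tilde u$, which is bounded by $1$, now gives
\[
\int|\nabla G|^2\le\big(w^{-1}+\|h\|_\infty\big)\int_\Omega|\nabla G|.
\]
This is the required bound.

Put $\rho=|\nabla G|$. Since $G=0$ on $\{u<0\}$ and $G=1$ on $\{u>w\}$, we have $\int_\Omega\rho>0$.

\medskip
\textbf{Step 2.} For small $\delta$, and with $C$ depending only on $w$,
\begin{equation}\label{eq:ends}
\int_{\{u<\delta\}\cup\{u>w-\delta\}}\rho\ \le\ C\delta^3\int_{\{w/4\le u\le3w/4\}}\rho .
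\end{equation}

Let $\phi\ge0$ be Lipschitz on $[0,w]$ with $\phi(w)=0$, extended by constants, and let $\tau>0$. The function $\phi(u)\min\{G/\tau,1\}$ belongs to $W_0^{1,2}(\Omega)$. Indeed, replacing $G$ by $(\tilde u+z_i)^+$, with $z_i\in\Lip_c(\Omega)$ converging to $G-\tilde u$, gives Lipschitz functions that vanish outside $\Omega$, are bounded in $W^{1,2}$, and converge to it in $L^2$.

Test \eqref{eq:G} with this function and drop the non-negative term $\tau^{-1}\int_{\{G<\tau\}}\phi(u)\rho^2$. Let $\tau\to0$, recalling that $\rho=0$ a.e.\ on $\{G=0\}$. Since $|\nabla u\cdot\nabla G|\le\rho$, we obtain
\begin{equation}\label{eq:flux}
\int_\Omega(h\phi-|\phi'|)(u)\,\rho\le0 .
\end{equation}

Choose $\phi=\gamma/S^2$, where $\gamma$ is piecewise affine with $\gamma(0)=1$, $\gamma=3/2$ on $[\delta,w/4]$, and $\gamma=0$ on $[w/2,w]$. We have $h\ge0$ on $[0,w/2]$, and $h\ge1/(2\delta)$ on $[0,\delta]$ for small $\delta$. Hence $\phi'=\gamma'/S^2-h\phi\le0$, and so $h\phi-|\phi'|=\gamma'/S^2$. Also $S\le2\omega\delta$ on $[0,\delta]$, and $S^2\ge1/2$ on $[w/4,w/2]$. Thus \eqref{eq:flux} gives
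\[
\frac1{8\omega^2\delta^3}\int_{\{u<\delta\}}\rho\le\frac{12}{w}\int_{\{w/4\le u\le w/2\}}\rho .
\]
By \eqref{eq:h}, the same argument applies to $w-u$ and $1-G$. This proves \eqref{eq:ends}.

\medskip
\textbf{Step 3.} For every $\chi\in\Lip_c(\Omega)$, we have $\chi\sqrt\rho\in W_0^{1,2}(\Omega)$ and
\begin{equation}\label{eq:energy}
\int|\nabla(\chi\sqrt\rho)|^2\le\Big(\omega^2-\frac K2\Big)\int\chi^2\rho+\int|\nabla\chi|^2\rho .
\end{equation}

Apply Lemma~\ref{lem:bochner} with $n=2$, $f=G$ and $\zeta=\chi^2\eta$, where $\eta=(\rho^2+\tau^2)^{-1/2}$. We abbreviate $h=h(u)$. The bracket in \eqref{eq:bochner} is at least
\[
K\rho^2+\tfrac32|\nabla\rho|^2+\tfrac12h^2\rho^2-h\rho\rho_e .
\]
Since $\Delta G=h\rho\in W^{1,2}_{\rm loc}(\Omega)$, the first term on the right of \eqref{eq:bochner} is
\[
-\int\chi^2\eta\,\nabla G\cdot\nabla(h\rho)\le\int\chi^2\eta\,\big(|h'|\rho^2-h\rho\rho_e\big).
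\]
Since $\rho\eta\le1$, the second term is
\[
\int\chi^2\rho^2\eta^3|\nabla\rho|^2-2\int\chi\rho\eta\,\nabla\chi\cdot\nabla\rho
\le\int\chi^2\eta|\nabla\rho|^2-2\int\chi\rho\eta\,\nabla\chi\cdot\nabla\rho .
\]
The terms $h\rho\rho_e$ cancel. Using \eqref{eq:h} and letting $\tau\downarrow0$, we get
\[
\int_{\{\rho>0\}}\chi^2\frac{|\nabla\rho|^2}{2\rho}+2\int\chi\,\nabla\chi\cdot\nabla\rho\le(2\omega^2-K)\int\chi^2\rho .
\]
In particular, the functions $\chi(\sqrt{\rho+\tau}-\sqrt\tau)$ converge to $\chi\sqrt\rho$ in $W_0^{1,2}(\Omega)$. Dividing by $2$ and adding $\int|\nabla\chi|^2\rho$ gives \eqref{eq:energy}.

\medskip
\textbf{Step 4.} Let $\chi$ be a function of $u$ that equals $1$ on $\{\delta\le u\le w-\delta\}$, vanishes outside $\{\delta/2<u<w-\delta/2\}$, and has $|\nabla\chi|\le2/\delta$. By \eqref{eq:ends}, $\int\chi^2\rho>0$ and $\int|\nabla\chi|^2\rho\le4C\delta\int\chi^2\rho$. So \eqref{eq:energy} yields $\lambda_1^D(\Omega)\le\omega^2-K/2+4C\delta$. Let $\delta\to0$.
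\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(i) and (ii)]
The space is $\RCD(K,3)$. Let $u=\di(x_0,\cdot)$. Since $B\ne X$, Proposition~\ref{prop:band} applies whenever $0\le a<b\le r_0$. For (i), use \eqref{eq:disjoint} with $k$ consecutive bands of width $r_0/k$.

For (ii), put $\omega=(j_{\nu,1}+(k-1)\pi)/r_0$. Use the ball $B(x_0,j_{\nu,1}/\omega)$, followed by $k-1$ bands of width $\pi/\omega$. By Theorem~\ref{th:BG} and Proposition~\ref{prop:band}, each of these sets has first eigenvalue at most $\omega^2$.

Optimality follows from Proposition~\ref{prop:examples}\,(a) and (c).
\end{proof}

\subsection{Higher eigenvalues for \texorpdfstring{$N>3$}{N greater than 3}}

In this subsection $N>3$, $K<0$, and $c$ is the function in (F2). We write $r=r_0$ and
\[
\beta=1-\frac1n,\qquad H_+(s)=n\,c(s),\qquad H_-(s)=n\,c(r-s).
\]
We construct a substitute for a linear coordinate on a convex body.

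\begin{proposition}\label{prop:coord}
Let $B=B(x_0,r)\ne X$, $0<\varepsilon<r/4$ and $I=(\varepsilon,r-\varepsilon)$. There is a Lipschitz function $t$ on $X$ with $t(x_0)=\varepsilon/2$ and $t=r-\varepsilon/2$ outside $B$, such that $\sigma=|\nabla t|$ has the following properties.
\begin{enumerate}
\item[(a)] $\sigma\le1$ a.e.
\item[(b)] On $\{t\in I\}$ we have $\Delta t=H\sigma^2$, for a function $H$ with $-H_-(t)\le H\le H_+(t)$.
\item[(c)] For every non-negative $\phi\in\Lip_c(I)$,
\begin{equation}\label{eq:concave}
-\int\phi'(t)\,H\sigma^2\le\int\phi(t)\,(\beta H^2-K)\,\sigma^2 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The obstacle problem.

Let $\di_0=\di(x_0,\cdot)$ and let $\di_1$ be the distance from $X\setminus B$. Then $\di_0+\di_1\ge r$. Put $\vartheta(s)=(s^2+\varepsilon^2)/(2\varepsilon)$ for $s\le\varepsilon$ and $\vartheta(s)=s$ for $s\ge\varepsilon$. Define
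\[
U=\min\{\vartheta(\di_0),\,r-\varepsilon/2\},\qquad L=\max\{r-\vartheta(\di_1),\,\varepsilon/2\}.
\]
These functions are $1$-Lipschitz, and $L\le U$ because $\vartheta(s)\ge\max\{s,\varepsilon/2\}$. Both equal $\varepsilon/2$ at $x_0$ and $r-\varepsilon/2$ outside $B$.

Let $h_0=\sqrt{n|K|}$ and $\Phi(s)=1-e^{-h_0s}$. Note that $h_0\le H_\pm$ and $h_0^2/n=-K$. The function $\vartheta(s)$ is an increasing concave $C^1$ function of $s^2$. So (F2) and the chain rule give $\Delta\Phi(U)\le C$ and $\Delta\Phi(L)\ge-C$ on $X$, for some $C>0$.

Let $v$ minimize $\int|\nabla v|^2$ among Sobolev functions with $\Phi(L)\le v\le\Phi(U)$. We claim that, for $O$ open and $g\ge0$ bounded,
\begin{equation}\label{eq:LS}
\Delta\Phi(U)\le g\text{ in }O\ \Longrightarrow\ \Delta v\le g\text{ in }O .
\end{equation}
Take $0\le\xi\in\Lip_c(O)$ and $z=(v+\xi-\Phi(U))^+$, so that $0\le z\le\xi$. The function $v+\xi-z$ is admissible, whence
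\[
\int|\nabla v|^2\le\int|\nabla(v+\xi)|^2-2\int\nabla\Phi(U)\cdot\nabla z\le\int|\nabla(v+\xi)|^2+2\int g\,\xi .
\]
Replacing $\xi$ by $\tau\xi$ and letting $\tau\downarrow0$ proves \eqref{eq:LS}. Symmetrically, $\Delta\Phi(L)\ge-g$ in $O$ implies $\Delta v\ge-g$ in $O$.

Thus $\Delta v$ is bounded, and $v$ is Lipschitz by (F3). By minimality, $\Delta v\le0$ on the open set $\{v<\Phi(U)\}$, and $\Delta v\ge0$ on $\{v>\Phi(L)\}$.

Define $t=\Phi^{-1}(v)$. Then $L\le t\le U$, and
\[
\Delta t=h_0\sigma^2-\mu,\qquad\mu:=-\Delta v/\Phi'(t).
\]
The bounded function $\mu$ vanishes a.e.\ outside $Z=\{t=U\}\cup\{t=L\}$. By locality, $\sigma\le1$ a.e.\ on $Z$.

\medskip
\textbf{Step 2.} Proof of (b).

Work on $\{t\in I\}$ and set $H=h_0-\mu$. Here $t=U$ implies $t=\di_0$, and $t=L$ implies $t=r-\di_1$. So $\sigma=1$ a.e.\ on $Z\cap\{t\in I\}$, and therefore $\Delta t=H\sigma^2$.

Where $t<U$, we have $\mu\ge0$ and $H\le h_0\le H_+(t)$. On $O=\{\di_0\in I\}$, (F2) gives
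\[
\Delta\Phi(U)\le\Phi'(\di_0)\big(H_+(\di_0)-h_0\big),
\]
and the right-hand side is non-negative. Hence \eqref{eq:LS} gives $H\le H_+(t)$ where $t=U$.

Where $t>L$, we have $H\ge h_0$. On $\{\di_1\in I\}$, (F2) gives
\[
\Delta\Phi(L)\ge-\Phi'(L)\big(H_-(L)+h_0\big).
\]
Hence $H\ge-H_-(t)$ where $t=L$.

\medskip
\textbf{Step 3.} Proof of (a).

Apply Lemma~\ref{lem:bochner} to $f=t$, with $\chi=1$ near $\overline B$ and $\eta(s)=((s-1)^+)^q$, $q\ge2$. Since $\sigma$ is bounded, we may modify $\eta$ for large $s$ to meet the hypotheses. All integrands vanish a.e.\ on $\{\sigma\le1\}$, and $\Delta t=h_0\sigma^2$ a.e.\ on $\{\sigma>1\}$. Hence
\[
\int\Delta t\,\dv(\eta\nabla t)=\int h_0\sigma^2\dv(\eta\nabla t)=-2h_0\int\eta\,\sigma^2\sigma_e .
\]
On $\{\sigma>1\}$, the bracket in \eqref{eq:bochner} is at least $|K|\sigma^2(\sigma^2-1)-\frac{2h_0}{n}\sigma^2\sigma_e$. With $y=(\sigma-1)^+$ and $C_1=2h_0\|\sigma\|_\infty^2$, we obtain
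\[
2|K|\int y^{q+1}+q\int y^{q-1}|\nabla\sigma|^2\le C_1\int y^q|\nabla\sigma|
\le q\int y^{q-1}|\nabla\sigma|^2+\frac{C_1^2}{4q}\int y^{q+1}.
\]
For large $q$ this forces $y=0$ a.e.

\medskip
\textbf{Step 4.} Proof of (c).

Apply Lemma~\ref{lem:bochner} with $\zeta=\phi(t)\sigma^q$, and write $\phi,\phi'$ for $\phi(t),\phi'(t)$. Almost everywhere on $\{\mu\ne0\}\cap\{t\in I\}$ we have $\sigma=1$ and $\nabla\sigma=0$. On this set $\dv(\zeta\nabla t)=\phi'+\phi H$. Dropping terms of favourable sign gives
\begin{multline*}
\int\phi\,\sigma^q\Big[K\sigma^2+\frac{(\Delta t-\sigma_e)^2}{n}\Big]\\
\le-2h_0\int\phi\,\sigma^{q+2}\sigma_e-\int\mu\,(\phi'+\phi H)-\int\phi'\sigma^{q+2}\sigma_e .
\end{multline*}
Let $q\to\infty$. By (a), and since $\nabla\sigma=0$ a.e.\ on $\{\sigma=1\}$, dominated convergence yields
\[
\int_{\{\sigma=1\}}\phi\Big(K+\frac{H^2}n\Big)\le-\int\mu\,(\phi'+\phi H).
\]
On $\{\sigma<1\}\cap\{t\in I\}$ we have $\mu=0$ and $K+H^2/n=K+h_0^2/n=0$. So the last inequality can be written as
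\[
\int\phi\Big(K+\frac{H^2}n\Big)\sigma^2\le\int(H-h_0)(\phi'+\phi H)\,\sigma^2 .
\]
Finally,
\begin{equation}\label{eq:div}
\int(\phi'+\phi H)\,\sigma^2=\int\dv(\phi\nabla t)=0 .
\end{equation}
Thus the term containing $h_0$ vanishes, and \eqref{eq:concave} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(iii)]
It suffices to treat $K<0$, since the case $K\ge0$ follows by letting $K\uparrow0$. Fix $\varepsilon$ and let $t$ be given by Proposition~\ref{prop:coord}.

\medskip
\textbf{Step 1.} Reduction to an interval.

Let $S$ be the restriction to $I$ of $t_\sharp(\sigma^2\mm)$. Since $H$ is bounded, $t_\sharp(H\sigma^2\mm)=\bar HS$ on $I$ for a bounded function $\bar H$. Identity \eqref{eq:div} holds for every $\phi\in\Lip_c(I)$, and it says that $S'=\bar HS$ in distributions. Hence $S$ has a Lipschitz density, still denoted by $S$, which is either zero or positive everywhere. It is not zero: otherwise the truncation of $t$ to $\overline I$ would have zero gradient, although it is not constant.

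By (b), $H^2\le(H_+-H_-)H+H_+H_-$. So \eqref{eq:concave} gives, for $0\le\phi\in\Lip_c(I)$,
\begin{equation}\label{eq:1dconc}
-\int_I\phi'\bar HS\le\int_I\phi\,\big[\beta(H_+-H_-)\bar H+\beta H_+H_--K\big]S .
\end{equation}

For $y\in C_c^\infty(I)$, put $\psi=y/\sqrt S$ and $f=\psi(t)\in\Lip_c(B)$. By (a),
\[
\int f^2\ge\int f^2\sigma^2=\int_Iy^2,\qquad
\int|\nabla f|^2=\int_I(\psi')^2S=\int_I\Big(y'-\tfrac12\bar Hy\Big)^2 .
\]
Take $\phi=y^2/S$ in \eqref{eq:1dconc}. Since $\phi'S=2yy'-\bar Hy^2$, we find
\[
-\int_Iyy'\bar H\le\frac12\int_Iy^2\big[\beta(H_+-H_-)\bar H+\beta H_+H_--K-\bar H^2\big].
\]
Insert this in the formula for $\int|\nabla f|^2$ and maximize the resulting quadratic in $\bar H$. This gives
\begin{equation}\label{eq:Q}
\int|\nabla f|^2\le\int_I\big((y')^2+Qy^2\big),\qquad
Q=\frac{\beta^2}4(H_+-H_-)^2+\frac\beta2H_+H_--\frac K2 .
\end{equation}
The map $y\mapsto f$ is linear and injective, and $Q$ does not depend on $\varepsilon$. Any finite-dimensional subspace of $C_c^\infty((0,r))$ is supported in $I$ for small $\varepsilon$. Hence $\lambda_k^D(B)$ is at most the $k$-th min-max value of $-\frac{\mathrm d^2}{\mathrm ds^2}+Q$ on $C_c^\infty((0,r))$.

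\medskip
\textbf{Step 2.} Estimate of the potential.

We have $\beta n=2\nu$ and $n=2\nu+1$. With $c_+=c(s)$ and $c_-=c(r-s)$,
\[
Q=\nu^2(c_+^2+c_-^2)+\nu\,c_+c_-+\frac{|K|}2\le\Big(\nu^2+\frac\nu2\Big)(c_+^2+c_-^2)+\frac{|K|}2 .
\]
Now $c(s)^2\le|K|/n+s^{-2}$, and
\[
\frac1{s^2}+\frac1{(r-s)^2}\le\sum_{m\in\mathbb Z}\frac1{(s+mr)^2}=\frac{(\pi/r)^2}{\sin^2(\pi s/r)} .
\]
Put $a=N/2$. Since $\nu^2+\nu/2\le a(a-1)$, we conclude that
\[
Q\le\frac{a(a-1)(\pi/r)^2}{\sin^2(\pi s/r)}+\frac{N-1}2|K| .
\]

Rescale to $r=\pi$. The operator $P=-\frac{\mathrm d^2}{\mathrm ds^2}+a(a-1)\sin^{-2}s$ acts on $y_m=\sin^as\,\cos^ms$ by
\[
Py_m=(a+m)^2y_m-m(m-1)y_{m-2}.
\]
It is symmetric on the span of $y_0,\dots,y_{k-1}$, and its largest eigenvalue there is $(a+k-1)^2$. Since $a>3/2$, cutting off near the endpoints approximates these functions by elements of $C_c^\infty((0,\pi))$ in the form norm. This proves (iii). The optimality statement follows from Proposition~\ref{prop:examples}\,(e).
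\end{proof}

\subsection{Consequences}\label{sec:cons}

The next result improves the growth in $k$ of the Neumann bound $\lambda_k^N\le\lambda_{K,N,D/2k}$ of \cite[Thm.~2.1]{Cheng} and \cite[Sec.~3.1]{DDMT}.

\begin{theorem}\label{th:neumann}
Let $(X,\di,\mm)$ be an $\RCD(K,N)$ space of diameter $D\in(0,\infty)$, and let $k\ge1$.
\begin{enumerate}
\item[(i)] If $N\le3$, then $\lambda_k^N\le(k+1)^2\pi^2/D^2-K/2$. This is optimal for $N=3$.
\item[(ii)] If $N\le3$ and $K=0$, then $\lambda_k^N\le\big(2j_{\nu,1}+(k-1)\pi\big)^2/D^2$. This is optimal.
\item[(iii)] If $N>3$, then $\lambda_k^N\le\pi^2(k+N/2)^2/D^2+(N-1)K^-/2$. For $K=0$, the number $N/2$ cannot be replaced by any number smaller than $(N-1)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $x_0,x_1$ with $\di(x_0,x_1)=D$. Then $B(x_0,D)\ne X$ and $\lambda_k^N\le\lambda_{k+1}^D(B(x_0,D))$. So (i) and (iii) follow from Theorem~\ref{th:main}.

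For (ii), put $\omega=(2j_{\nu,1}+(k-1)\pi)/D$ and $R=j_{\nu,1}/\omega$. Use the balls $B(x_0,R)$ and $B(x_1,R)$, together with the $k-1$ bands of width $\pi/\omega$ that subdivide $\{R<\di(x_0,\cdot)<D-R\}$. These $k+1$ sets are disjoint. Each has first eigenvalue at most $\omega^2$, by Theorem~\ref{th:BG} and Proposition~\ref{prop:band}.

Optimality follows from Proposition~\ref{prop:examples}\,(b), (d) and (e).
\end{proof}

\begin{remark}\label{rem:open}
For $N>3$, the optimal bound for $D\sqrt{\lambda_k^N}$ on convex domains is $2j_{\nu,(k+1)/2}$ for odd $k$, and $j_{\nu,k/2}+j_{\nu,k/2+1}$ for even $k$ \cite{Kroger,HM}. We do not know whether these values are valid on all $\RCD(0,N)$ spaces when $k\ge2$. Theorem~\ref{th:neumann}\,(iii) exceeds them by $\pi/2+o(1)$ as $k\to\infty$. The proof of Proposition~\ref{prop:band} stops at $N=3$ because in higher dimension it leaves the term $\big(\frac12-\frac1{N-1}\big)(\Delta G-\rho_e)^2$ with the wrong sign. We make no claim of optimality for $K\ne0$ unless $N=3$.
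\end{remark}

\section{Physical applications}\label{sec:phys}

In a warped compactification of a gravity theory, the squared masses $m_k^2$ of the spin-2 Kaluza--Klein fields are the eigenvalues of a weighted Laplacian on the internal space. For theories satisfying the Reduced Energy Condition, \cite[Sec.~4]{DDMT} gives a curvature bound $K$ for each $N$ larger than the internal dimension. It depends on the cosmological constant and on the gradient of the warp function. The resulting estimate there is $m_k^2\le\lambda_{K,N,\mathrm{diam}/2k}$. Theorem~\ref{th:neumann} gives the following.

\begin{proposition}
If the weighted internal space is a compact $\RCD(K,N)$ space with $N>3$, then for every $k\ge1$
\[
m_k^2\le\frac{\pi^2}{\mathrm{diam}^2}\Big(k+\frac N2\Big)^2+\frac{N-1}2K^- .
\]
\end{proposition}

As $k\to\infty$, the bound on $m_k$ thus grows like $\pi k/\mathrm{diam}$ instead of $2j_{\nu,1}k/\mathrm{diam}$. With six internal dimensions one has $2j_{\nu,1}>2j_{2,1}>10$, so the gain exceeds a factor of three.

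\end{document}
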